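\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\glid}{glid}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ot}{\otimes}

\title{A decategorified Tannaka duality via glider representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
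A glider for the one-step filtration of a Hopf algebra is, roughly, a representation with a chosen subspace. The monoidal category of gliders is known to determine a finite-dimensional Hopf algebra. We show that neither the morphisms nor the finiteness is needed. Let $H$ be a Hopf algebra with bijective antipode over an algebraically closed field, of dimension at least $290$ and possibly infinite. Then the Green ring of its gliders, with its basis of indecomposables, determines both the ground field and $H$, up to a semilinear isomorphism.

For gliders with two subspaces, the same holds over every field as soon as $\dim H\geq 5$. With five subspaces, it holds in every dimension. The result applies to affine group schemes and to quantum groups, in all characteristics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tannaka duality recovers a group or a Hopf algebra from its tensor category of representations together with a fiber functor. The tensor category alone does not suffice, as the isocategorical groups of \cite{EG} show. The Green ring, which only records how tensor products of indecomposables decompose, is weaker still: over $\mathbb{C}$, it does not separate $D_8$ from $Q_8$. Connected reductive groups in characteristic zero are a notable exception, as they are determined by their tensor product multiplicities \cite{Mc,Ha,KLV}.

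Glider representations \cite{CVO} carry more information. For the one-step filtration $k\cdot 1\subseteq B$ of a bialgebra, a glider is essentially a module $V$ with a subspace $U$, and the tensor product is $(V\ot V',U\ot U')$. Henrard and van Roosmalen constructed the monoidal category of gliders and proved that it determines $B$ when $B$ is finite-dimensional \cite[theorem 1.3]{HvR}. In \cite[\S9.2]{HvR}, they point to the problem of how much of this survives decategorification. Caenepeel and Janssens \cite{CJ} showed that a ring built from the irreducible gliders separates certain isocategorical groups.

We show that, for Hopf algebras, the based Green ring of the glider category retains everything except the labelling of the scalars. To include algebraic groups and quantum groups, we work with comodules. We also allow $r\geq 1$ subspaces, and write $R_r(H)$ for the split Grothendieck ring of the resulting category (see \S\ref{subsection:Gliders}). For $H=B^*$ and $r=1$, this is the Green ring of the category considered in \cite[\S9.2]{HvR}. A ring isomorphism is called \emph{based} if it maps the classes of indecomposables onto the classes of indecomposables.

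\begin{theorem}\label{theorem:Main}
Let $H$ and $H'$ be Hopf algebras with bijective antipode over fields $k$ and $k'$. Assume one of the following, where $\dim H$ may be infinite:
\begin{enumerate}
\item $r\geq 1$, the field $k$ is algebraically closed, and $\dim H\geq 290$;
\item $r\geq 2$ and $\dim H\geq 5$;
\item $r\geq 5$.
\end{enumerate}
There is a based isomorphism $R_r(H)\cong R_r(H')$ if and only if there are a field isomorphism $\sigma\colon k\to k'$ and a $\sigma$-semilinear isomorphism of Hopf algebras $H\to H'$.
\end{theorem}

No semisimplicity or finite generation is assumed. For commutative $H$, we obtain the following.

\begin{corollary}
Let $G$ be an affine group scheme over an algebraically closed field, with $\dim\mathcal{O}(G)\geq 290$; for instance, any affine algebraic group of positive dimension. The based Green ring of pairs $U\subseteq V$, viewed as gliders, determines $G$ up to base change along an isomorphism of fields.
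\end{corollary}

We sketch the proof. There is one indecomposable glider $\bt$ without nonzero chosen subspaces. Its multiplicity in a tensor product is the dimension of a space of \emph{twisted morphisms}, and these multiplicities are all that we use. A \emph{rigid pair} is a family of gliders, indexed by the subspaces of a vector space $Q$, whose only twisted morphisms are the evident inclusions; its \emph{width} is $\dim Q$. Such a family is a projective geometry inside the basis of $R_r(H)$, with incidence given by structure constants. Theorem \ref{theorem:Main} then splits into two statements.

\begin{theorem}\label{theorem:Halves}
\begin{enumerate}
\item If $H$ has a rigid pair of width at least $4$, then every based isomorphism $R_r(H)\to R_r(H')$ gives rise to a semilinear isomorphism $H\to H'$.
\item Under each of the hypotheses of theorem \ref{theorem:Main}, such a rigid pair exists.
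\end{enumerate}
\end{theorem}

The field isomorphism cannot be avoided, and some lower bound on the dimension is needed when $r=1$ (see \S\ref{section:Examples}). We do not claim that $290$ is optimal. We make no statement about bialgebras without antipode, or about ring isomorphisms which ignore the basis.

\subsection*{Structure of the paper}
In \S\ref{section:Preliminaries}, we fix conventions and define $R_r(H)$. In \S\ref{section:Twisted}, we introduce twisted morphisms and show that based isomorphisms preserve rigid pairs. The two parts of theorem \ref{theorem:Halves} are proved in \S\ref{section:Reconstruction} and \S\ref{section:Existence}. We give examples in \S\ref{section:Examples}, and discuss related work in the appendix.

\section{Preliminaries}\label{section:Preliminaries}

Throughout, $H$ is a Hopf algebra over a field $k$, with counit $\varepsilon$ and bijective antipode $S$. We use Sweedler's notation without summation signs, and refer to \cite{Ra} for standard facts.

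\subsection{Comodules}
A \emph{comodule} is a finite-dimensional right $H$-comodule, and a \emph{coideal} is a finite-dimensional right coideal of $H$. Vector spaces without a specified coaction are given the trivial one. For $D\subseteq H$, we write $D^+=D\cap\ker\varepsilon$. A nonzero coideal is never contained in $\ker\varepsilon$.

A comodule $V$ has duals $V^*$ and ${}^*V$, with colinear evaluations $V^*\ot V\to k$ and $V\ot{}^*V\to k$. The space of \emph{all} linear maps $\Hom(V,W)=W\ot V^*$ is a comodule, and evaluation and composition are colinear. The left and right kernels of a colinear map $F_1\ot F_2\to F_3$ are subcomodules of $F_1$ and $F_2$.

For a subspace $P$ of a comodule, $\core P$ denotes the largest subcomodule contained in $P$. Contracting with $G_1^*$ on the left and ${}^*G_2$ on the right shows that, for comodules $G_1,G_2$,
\begin{equation}\label{eq:Core}
\core(G_1\ot P\ot G_2)=G_1\ot(\core P)\ot G_2.
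\end{equation}
A \emph{twist} of $V$ is a comodule isomorphic to $\chi\ot V$, with $\chi$ one-dimensional. Twisting $V$ or $W$ does not change which subspaces of $\Hom(V,W)$ are subcomodules.

For a finite-dimensional vector space $E$, a \emph{generating pair} is a pair of operators generating the unital algebra $\End(E)$. A nilpotent Jordan block and its transpose form such a pair.

\subsection{Gliders and their Green ring}\label{subsection:Gliders}

\begin{definition}
An \emph{$r$-glider} is a finite-dimensional vector space $M$ with subspaces $M_1,\dots,M_r$ and maps $M_i\to M\ot H$ which are restrictions of the coaction on some comodule containing $M$. A morphism is a linear map preserving the subspaces and these partial coactions. Tensor products are taken termwise. We write $R_r(H)$ for the split Grothendieck ring of this Krull--Schmidt monoidal category.
\end{definition}

\begin{remark}
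Let $H=B^*$ be finite-dimensional. In the notation of \cite{HvR}, the $r$-gliders form the category $\glid_\Lambda FB$. Here, $\Gamma=\mathbb{Z}^r$ has the product order, $\Lambda=\{0,-e_1,\dots,-e_r\}$, and the filtration is $F_0B=k$, $F_\gamma B=B$ for $\gamma>0$, and $F_\gamma B=0$ otherwise.
\end{remark}

A \emph{system} $X=(V_X;X_1,\dots,X_r)$ is a comodule with $r$ subspaces; we put $|X|=\dim V_X$. We call $X$ \emph{generated} if $\sum_iX_i$ generates $V_X$, and \emph{reduced} if $\core\bigcap_iX_i=0$. We write $X\subseteq Y$ if $V_X=V_Y$ and $X_i\subseteq Y_i$ for all $i$. For a comodule $E$, we put $E\ot X=(E\ot V_X;E\ot X_i)$; twists of systems are defined accordingly.

In a glider $M$, the subcomodule generated by $\sum_iM_i$ lies in $M$, and its coaction is determined by the partial coactions. Any linear complement splits off as a sum of copies of $\bt=(k;0,\dots,0)$. Hence, the basis of $R_r(H)$ consists of $\bt$ and the indecomposable generated systems. For generated systems $X,Y$, we have
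\[[X]\,\bt=\bt\,[X]=|X|\,\bt,\]
and the coefficient $\tau(X,Y)$ of $\bt$ in $[X][Y]$ is the codimension in $V_X\ot V_Y$ of the subcomodule generated by $\sum_iX_i\ot Y_i$.

\subsection{Three known results}
We will use the following.

\begin{theorem}[{\cite{Ba}}]\label{theorem:FTPG}
An isomorphism between the subspace lattices of finite-dimensional vector spaces of dimension at least $3$, over fields $k$ and $k'$, is induced by a bijection which is semilinear for some field isomorphism $k\to k'$.
\end{theorem}

\begin{theorem}[{\cite{JS}}]\label{theorem:Tannaka}
A linear monoidal equivalence between the comodule categories of two Hopf algebras over the same field, commuting monoidally with the forgetful functors, induces an isomorphism of Hopf algebras.
\end{theorem}

\begin{theorem}[{\cite[theorem 6.1]{Sk}}]\label{theorem:Skryabin}
Let $H$ be finite-dimensional and let $A\subseteq H$ be a right coideal subalgebra. Every left or right $A$-module with a compatible right $H$-coaction is free over $A$.
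\end{theorem}

\section{Twisted morphisms and the Green ring}\label{section:Twisted}

In this section, we show that the based ring $R_r(H)$ detects inclusions between systems with few twisted morphisms.

\subsection{Twisted morphisms}

\begin{definition}
For systems $X$ and $Y$, the comodule of \emph{twisted morphisms} is
\[\HH(X,Y)=\core\{f\in\Hom(V_X,V_Y)\mid f(X_i)\subseteq Y_i\text{ for all }i\}.\]
We put $h(X,Y)=\dim\HH(X,Y)$. A \emph{brick} is a system with $|X|\geq2$ and $h(X,X)=1$.
\end{definition}

Identities are twisted morphisms, and so are composites of twisted morphisms. By \eqref{eq:Core},
\begin{equation}\label{eq:Tensor}
\HH(E\ot X,G\ot Y)=G\ot\HH(X,Y)\ot E^*.
\end{equation}
In particular, $h$ is insensitive to twists. As $X$ is generated if and only if $h(X,\bt)=0$, we see that $E\ot X$ is generated whenever $X$ is. If $\HH(X,Y)$ is spanned by a bijection, then evaluation identifies $V_Y$ with a twist of $V_X$; after twisting either system, we then have $X\subseteq Y$.

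A brick $X$ is generated and reduced. Indeed, if $V_1$ is generated by $\sum_i X_i$ and $V_2=\core\bigcap_i X_i$, then $\HH(X,X)$ contains $\Hom(V_X/V_1,V_X)$ and $\Hom(V_X,V_2)$.

\subsection{Invariance under based isomorphisms}
From here until the end of \S\ref{section:Reconstruction}, we fix a based isomorphism $\varphi\colon R_r(H)\to R_r(H')$. The element $\bt$ is the only basis element spanning an ideal, so $\varphi$ preserves it. Hence, $\varphi$ gives a bijection between isomorphism classes of generated systems which preserves $|\cdot|$ and $\tau$.

\begin{lemma}\label{lemma:Psi}
There is a bijection $\psi$ between isomorphism classes of reduced systems such that $|\psi Y|=|Y|$ and $h(\varphi X,\psi Y)=h(X,Y)$, for all generated $X$ and reduced $Y$.
\end{lemma}

\begin{proof}
The assignment $Y\mapsto Y^\vee=({}^*V_Y;Y_i^\perp)$ is a bijection from reduced to generated systems. In $(V_X\ot{}^*V_Y)^*=\Hom(V_X,V_Y)$, the annihilator of the subcomodule generated by $\sum_iX_i\ot Y_i^\perp$ is $\HH(X,Y)$. So $h(X,Y)=\tau(X,Y^\vee)$, and we can define $\psi$ by $(\psi Y)^\vee=\varphi(Y^\vee)$.
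\end{proof}

For reduced systems $Y$ and $Z$, we write $Z\lhd Y$ if every generated $N$ with $h(N,Y)=0$ satisfies $h(N,Z)=0$. This relation is preserved by $\psi$ and by twists, and it passes to subsystems of $Z$.

\begin{proposition}\label{proposition:Injective}
Let $X$ be generated and $Y$ reduced, with $h(X,Y)=1$. The space $\HH(X,Y)$ is spanned by an injective map if and only if $\HH(\varphi X,\psi Y)$ is.
\end{proposition}

\begin{proof}
Let $f$ span $\HH(X,Y)$. By lemma \ref{lemma:Psi}, it suffices to show that $f$ fails to be injective if and only if there is a reduced $Z\lhd Y$ with $|Z|<|X|$ and $h(X,Z)\neq0$.

If $f$ is not injective, take $Z=(f(V_X);f(X_i))$. Conversely, given $Z$, let $N$ be the image of the evaluation $\HH(X,Z)\ot X\to Z$. It is a nonzero generated subsystem of $Z$, so $h(N,Z)\neq0$, and hence there is a nonzero $g\in\HH(N,Y)$. The images of the maps in $\HH(X,Z)=\HH(X,N)$ span $V_N$, so $gg'\neq0$ for one such map $g'$. Now $f$ is a multiple of $gg'$, which has rank at most $|Z|<|X|$.
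\end{proof}

\begin{proposition}\label{proposition:Bricks}
If $X$ is a brick, then $\varphi X$ is a brick and $\psi X$ is a twist of $\varphi X$. In particular, $h(\varphi X,\varphi Y)=h(X,Y)$ for all bricks $X,Y$.
\end{proposition}

\begin{proof}
By proposition \ref{proposition:Injective}, $\HH(\varphi X,\psi X)$ is spanned by a bijection. So $X'\subseteq Y'$, where $X'$ is a twist of $\varphi X$ and $Y'=\psi X$. Both $X'$ and $Y'$ are then generated and reduced, and $1\leq h(Y',Y')\leq h(X',Y')=1$.

Put $X^-=\varphi^{-1}Y'$. Again by proposition \ref{proposition:Injective}, $\HH(X^-,X)$ is spanned by a bijection, so that $h(X,Z)\leq h(X^-,Z)$ for all $Z$. For $Z=\psi^{-1}X'$, this reads $h(X',X')\leq h(Y',X')$. Since $\HH(Y',X')\subseteq\HH(X',X')$, the identity lies in $\HH(Y',X')$. Hence, $X'=Y'$.
\end{proof}

\subsection{Rigid pairs}

\begin{definition}
A \emph{rigid pair} is an inclusion of systems $M^0\subseteq M^1$, differing in only one index $i$, with $|M^0|\geq2$ and $h(M^0,M^1)=1$. Its \emph{quotient} is $Q=M^1_i/M^0_i$, and its \emph{width} is $\dim Q$.
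\end{definition}

The systems between $M^0$ and $M^1$ are bricks, and they correspond to the subspaces of $Q$. For two of them, $h(N,N_1)$ is $1$ if $N\subseteq N_1$, and $0$ otherwise.

\begin{proposition}\label{proposition:Intervals}
Let $M^0\subseteq M^1$ be a rigid pair of width at least $3$, with quotient $Q$. There is a rigid pair $M'^0\subseteq M'^1$ with $M'^0=\varphi M^0$ and quotient $Q'$, and a semilinear bijection $T_Q\colon Q\to Q'$, such that $\varphi$ maps the system corresponding to $P\subseteq Q$ to a twist of the system corresponding to $T_QP$.
\end{proposition}

\begin{proof}
By propositions \ref{proposition:Injective} and \ref{proposition:Bricks}, we have $M'^0\subseteq M'^1$ for a twist $M'^1$ of $\varphi M^1$, and $h(M'^0,M'^1)=1$.

A brick $N$ is a twist of a system between $M^0$ and $M^1$ if and only if both $\HH(M^0,N)$ and $\HH(N,M^1)$ are spanned by bijections; indeed, the composite of two such bijections is a scalar. This condition is preserved by $\varphi$ and by $\varphi^{-1}$, and so is $h$. Hence, $\varphi$ induces an isomorphism between the two lattices of intermediate systems. The first is not a nontrivial product of lattices, so $M'^0$ and $M'^1$ differ in only one index. We conclude by theorem \ref{theorem:FTPG}.
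\end{proof}

\section{Reconstruction from a rigid pair}\label{section:Reconstruction}

We now assume that $H$ has a rigid pair of width at least $4$, and prove theorem \ref{theorem:Halves}(1). We use the pair to put coordinates on every comodule, and then assemble these into a monoidal equivalence.

\subsection{Bands}
Let $M^0\subseteq M^1$ be a rigid pair on the comodule $V$, with quotient $Q$. For a comodule $E\neq0$ and a subspace $A\subseteq E\ot Q$, let $X(E,A)$ be the corresponding system between $E\ot M^0$ and $E\ot M^1$. By \eqref{eq:Tensor}, the map $f\mapsto f\ot\id_V$ gives an identification
\begin{equation}\label{eq:Band}
\HH(X(E,A),X(G,B))=\core\{f\in\Hom(E,G)\mid(f\ot1)A\subseteq B\}.
\end{equation}
In particular, for $P\subseteq Q$ and $e=\dim E$,
\begin{equation}\label{eq:Support}
\begin{aligned}
A\supseteq E\ot P&\iff h(X(k,P),X(E,A))=e,\\
A\subseteq E\ot P&\iff h(X(E,A),X(k,P))=e.
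\end{aligned}
\end{equation}
Given independent vectors $q_1,q_2,q_3\in Q$ and a generating pair $a,b\in\End(E)$, we call
\[A=\{x\ot q_1+ax\ot q_2+bx\ot q_3\mid x\in E\}\]
a \emph{standard marker}. The only linear maps $f$ with $(f\ot1)A\subseteq A$ are the scalars.

Taking $E=k^{10}$ and a fourth independent vector $q_4$, we obtain a rigid pair $X(E,A)\subseteq X(E,A\oplus E\ot q_4)$ of width $10$. We may therefore assume that
\[Q=Q_1\oplus Q_2\oplus Q_3,\qquad\dim Q_1=\dim Q_2=3,\quad\dim Q_3=4.\]
Let $M'^0\subseteq M'^1$ and $T_Q$ be as in proposition \ref{proposition:Intervals}, and let $\sigma\colon k\to k'$ be the field isomorphism underlying $T_Q$. We put $Q'_j=T_QQ_j$, and write $X'(E',A')$ for the corresponding systems over $H'$.

\begin{lemma}\label{lemma:Evaluation}
For any rigid pair $M^0\subseteq M^1$ on $V$ and any reduced $Z\lhd M^1$, the evaluation $\HH(M^0,Z)\ot V\to V_Z$ is injective.
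\end{lemma}

\begin{proof}
We use induction on $|Z|$. As $M^0$ is generated, we may replace $Z$ by its generated part, and assume this is nonzero. Then $h(Z,Z)\neq0$, so $h(Z,M^1)\neq0$. The joint kernel $Z^-$ of $\HH(Z,M^1)$, with the induced subspaces, is thus a smaller system with $Z^-\lhd M^1$.

The right kernel of the composition $\HH(Z,M^1)\ot\HH(M^0,Z)\to k\cdot\id$ is $\HH(M^0,Z^-)$. Extend a basis of this kernel to a basis $(f_j)$ of $\HH(M^0,Z)$, and suppose $\sum_jf_j(v_j)=0$. Applying suitable elements of $\HH(Z,M^1)$ shows that $v_j=0$ for the added basis vectors. The other $v_j$ vanish by induction.
\end{proof}

\begin{lemma}\label{lemma:Band}
If $X(E,A)$ is a brick, then $\varphi X(E,A)\cong X'(E',A')$ for some $E'$ of dimension $e=\dim E$ and some $A'$. Moreover, every system $N\supseteq E'\ot M'^0$ with $h(N,M'^1)=e$ is contained in $E'\ot M'^1$.
\end{lemma}

\begin{proof}
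Put $N_0=\varphi X(E,A)$ and $E'=\HH(M'^0,N_0)$. By \eqref{eq:Support}, we have $\dim E'=e=h(N_0,M'^1)$. By \eqref{eq:Tensor}, we have $X(E,A)\lhd M^1$, and hence $N_0\lhd M'^1$. The evaluation $E'\ot M'^0\to N_0$ is injective by lemma \ref{lemma:Evaluation}, and bijective by a dimension count. So we may assume $N_0\supseteq E'\ot M'^0$.

For $N$ as in the statement, $\HH(N,M'^1)$ is a subspace of $\HH(E'\ot M'^0,M'^1)=E'^*$ of full dimension. This means that $N\subseteq E'\ot M'^1$. In particular, this holds for $N_0$.
\end{proof}

\subsection{Coordinates on comodules}
Let $j\in\{1,2\}$, and write $Q^j$ for the sum of the two summands of $Q$ other than $Q_j$. A \emph{marker} is a subspace $A\subseteq E\ot Q_j$ such that $X(E,A)$ is a brick. Every $E\neq0$ has standard markers for both values of $j$. For a $\sigma$-semilinear map $T$ on $E$, we also write $T$ for $T\ot T_Q$.

\begin{proposition}\label{proposition:Coordinates}
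Let $A\subseteq E\ot Q_j$ be a marker, and write $\varphi X(E,A)=X'(E'_A,A')$. Then $A'\subseteq E'_A\ot Q'_j$, and there is a $\sigma$-semilinear bijection $T_A\colon E\to E'_A$ such that, for all $C\subseteq E\ot Q^j$, the system $\varphi X(E,A\oplus C)$ is a twist of $X'(E'_A,A'\oplus T_AC)$.
\end{proposition}

\begin{proof}
By \eqref{eq:Band}, $X(E,A)\subseteq X(E,A\oplus E\ot Q^j)$ is a rigid pair of width $7\dim E$. We apply proposition \ref{proposition:Intervals} to it. By lemma \ref{lemma:Band}, the resulting pair has the form $X'(E'_A,A')\subseteq X'(E'_A,A'')$. By \eqref{eq:Support}, we have $A'\subseteq E'_A\ot Q'_j$ and $A''\supseteq E'_A\ot T_QQ^j$. Comparing widths gives $A''=A'\oplus E'_A\ot T_QQ^j$.

We thus have a semilinear bijection $\widetilde T\colon E\ot Q^j\to E'_A\ot T_QQ^j$ describing $\varphi$ on this pair. By \eqref{eq:Support}, it maps $E\ot q$ onto $E'_A\ot T_Qq$, for each $0\neq q\in Q^j$. Write $\widetilde T(x\ot q)=T_q(x)\ot T_Qq$. For independent $q,q'$, additivity gives $T_q=T_{q+q'}=T_{q'}$. So $T_A=T_q$ does not depend on $q$. Replacing $q$ by a scalar multiple shows that $T_A$ is $\sigma$-semilinear.
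\end{proof}

\begin{proposition}\label{proposition:Subcomodules}
To each comodule $E\neq0$, one can attach an $H'$-comodule $E'$ and a $\sigma$-semilinear bijection $T_E\colon E\to E'$ such that:
\begin{enumerate}
\item a subspace $\FF\subseteq\Hom(E,G)$ is a subcomodule if and only if $T_G\FF T_E^{-1}\subseteq\Hom(E',G')$ is;
\item every nonzero $H'$-comodule is a twist of some $E'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A\subseteq E\ot Q_1$ and $B\subseteq G\ot Q_2$ be markers, and let $C\subseteq E\ot Q_3$ and $D\subseteq G\ot Q_3$. We compute $h$ before and after applying $\varphi$, using \eqref{eq:Band} and proposition \ref{proposition:Coordinates}.

\emph{Step 1: embeddings.} Let $\iota\colon E\to G$ be injective and colinear. Assume that $A$ is standard, or that $\iota=\id$. The twisted morphisms
\[X(E,A\oplus C)\to X(G,B\oplus(\iota\ot1)A\oplus D)\]
form the line $k\iota$ if $(\iota\ot1)C\subseteq D$, and are zero otherwise. For $C=D=0$, the corresponding space over $H'$ is a one-dimensional subcomodule $k'\iota'\subseteq\Hom(E'_A,G'_B)$. For $C=kx\ot q$ and $D=k\iota(x)\ot q$, the corresponding space is a nonzero subspace of $k'\iota'$. Hence, $\iota'(T_Ax)\in k'\,T_B\iota(x)$ for all $x$, so that $\iota'$ is a multiple of $T_B\iota T_A^{-1}$. This shows that $T_B\iota T_A^{-1}$ spans a subcomodule.

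Taking $\iota=\id$, we find that the pairs $(E'_A,T_A)$, for all markers $A$ on $E$, agree up to twists. Let $(E',T_E)$ be one of them. We have shown:
\begin{equation}\label{eq:Embeddings}
\text{$T_G\iota T_E^{-1}$ spans a subcomodule, for every injective colinear $\iota\colon E\to G$.}
\end{equation}
For (2), let $F\neq0$ be an $H'$-comodule with a standard marker $A'\subseteq F\ot Q'_1$. By lemma \ref{lemma:Band} and \eqref{eq:Support}, applied to $\varphi^{-1}$, we have $\varphi^{-1}X'(F,A')=X(E,A)$ for a marker $A$. So $F$ is a twist of $E'$.

\emph{Step 2: an equality of dimensions.} The twisted morphisms $X(E,A\oplus C)\to X(G,B\oplus(G\ot Q_1)\oplus D)$ are subject to no condition from the markers, over $H$ or over $H'$. Therefore,
\begin{equation}\label{eq:Probe}
\dim\core\{f\mid(f\ot1)C\subseteq D\}=\dim\core\{f'\mid(f'\ot1)T_EC\subseteq T_GD\},
\end{equation}
where $f$ runs over $\Hom(E,G)$ and $f'$ over $\Hom(E',G')$.

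\emph{Step 3: arbitrary subspaces.} Let $m=\dim E$. We apply \eqref{eq:Embeddings} to the maps $E\to E\ot k^m\colon x\mapsto x\ot v$. Their transports form an $m$-dimensional space in which every line is a subcomodule. This space is thus a sum of copies of a single one-dimensional comodule. Evaluation now identifies $(E\ot k^m)'$ with a twist of $E'\ot k'^m$, in such a way that $T_{E\ot k^m}=T_E\ot\sigma$. The same holds for $G\ot k^m$.

Choose a generating pair $a,b\in\End(k^m)$, a basis $q_1,\dots,q_4$ of $Q_3$, and a tensor $\omega\in E\ot k^m$ of rank $m$. For a subspace $\FF\subseteq\Hom(E,G)$, put
\begin{align*}
C&=\{x\ot q_1+(1\ot a)x\ot q_2+(1\ot b)x\ot q_3\mid x\in E\ot k^m\}\oplus k\omega\ot q_4,\\
D&=\{y\ot q_1+(1\ot a)y\ot q_2+(1\ot b)y\ot q_3\mid y\in G\ot k^m\}\oplus(\FF\ot1)\omega\ot q_4.
\end{align*}
The maps $E\ot k^m\to G\ot k^m$ sending $C$ into $D$ are exactly the maps $f\ot1$ with $f\in\FF$. The transports of $C$ and $D$ have the same shape, with $\FF$ replaced by $T_G\FF T_E^{-1}$. Hence, \eqref{eq:Probe} gives $\dim\core\FF=\dim\core T_G\FF T_E^{-1}$, which implies (1).
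\end{proof}

\subsection{The monoidal equivalence}
It remains to remove the twists.

\begin{proof}[Proof of theorem \ref{theorem:Halves}(1)]
For a comodule $E$, put $\widehat E=E\oplus k$. Proposition \ref{proposition:Subcomodules}(1), applied to $\Hom(k,\widehat E)$, shows that $T_{\widehat E}$ matches the subcomodules of $\widehat E$ and $\widehat E'$. We twist $\widehat E'$ so that the image of the summand $k$ is trivial. Let $E^\sharp$ be the image of $E$, and write $T\colon E\to E^\sharp$ for the restriction of $T_{\widehat E}$. By \eqref{eq:Embeddings}, $E^\sharp$ is a twist of $E'$ when $E\neq0$.

A linear map $f\colon E\to G$ is colinear if and only if $f\oplus1$ spans a subcomodule of $\Hom(\widehat E,\widehat G)$. So $f$ is colinear if and only if $f^\sharp=TfT^{-1}$ is. We obtain a fully faithful additive functor $E\mapsto E^\sharp$, which matches subcomodules and commutes with the forgetful functors via $T$.

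Let $E,F$ be comodules and put $G=(E\ot F)\oplus E$. For $x\in E$, let $f_x\colon\widehat F\to G\subseteq\widehat G$ be given by $f_x(y,c)=(x\ot y,cx)$. The map $x\mapsto f_x$ is colinear, so its image is a subcomodule. The transport of this image is a subcomodule of
\[\Hom(F^\sharp,(E\ot F)^\sharp)\oplus\Hom(k',E^\sharp).\]
Up to a nonzero scalar, it is the graph of the map $E^\sharp\to\Hom(F^\sharp,(E\ot F)^\sharp)$ sending $Tx$ to $Ty\mapsto T(x\ot y)$. This map is therefore colinear, so that
\[E^\sharp\ot F^\sharp\to(E\ot F)^\sharp\colon Tx\ot Ty\mapsto T(x\ot y)\]
is an isomorphism of comodules. In particular, $k^\sharp$ is trivial. These isomorphisms are coherent, as they become identities when we identify the underlying spaces via $T$.

Finally, let $F$ be an $H'$-comodule. By proposition \ref{proposition:Subcomodules}(2), there are $E$ and a one-dimensional $\chi$ with $E^\sharp\cong(\chi\ot F)\oplus\chi$. Hence, $\chi\ot F\cong E_1^\sharp$ and $\chi\cong L^\sharp$ for subcomodules $E_1,L\subseteq E$, and $F\cong(L^*\ot E_1)^\sharp$. So the functor is an equivalence. After identifying $k$ with $k'$ via $\sigma$, we can apply theorem \ref{theorem:Tannaka}.
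\end{proof}

\section{Existence of rigid pairs}\label{section:Existence}

The main work lies in the case $r=1$, which we assume until \S\ref{subsection:Proof}; systems are then written as pairs $(V,U)$. We will build a rigid pair on the tensor product of a small coideal and a much larger comodule.

\subsection{Twisted morphisms as multipliers}
Let $(V,U)$ be reduced and put $T=V/U$. The map $v\mapsto\bar v_{(0)}\ot v_{(1)}$ embeds $V$ in $T\ot H$, and identifies $U$ with $V\cap(T\ot H^+)$. Conversely, every finite-dimensional subcomodule $V\subseteq T\ot H$ with $(1\ot\varepsilon)V=T$ defines a reduced pair in this way.

\begin{lemma}\label{lemma:Multipliers}
Let $X$ and $Y$ be reduced pairs, given by $V_X\subseteq T\ot H$ and $V_Y\subseteq T'\ot H$. Left multiplication identifies the comodule $\{\xi\in\Hom(T,T')\ot H\mid\xi V_X\subseteq V_Y\}$ with $\HH(X,Y)$. A twisted morphism $f$ corresponds to $\bar f_{(0)}\ot f_{(1)}$, where the bar denotes the induced map $T\to T'$.
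\end{lemma}

\begin{proof}
As multiplication is colinear, these $\xi$ form a subcomodule, and they act as twisted morphisms. Those which act as zero form a subcomodule killed by $1\ot\varepsilon$, so the action is faithful. Conversely, for $f\in\HH(X,Y)$, the coaction on $f(v)$ is $f_{(0)}(v_{(0)})\ot f_{(1)}v_{(1)}$. Projecting the first factor to $T'$ gives $f(v)=(\bar f_{(0)}\ot f_{(1)})v$.
\end{proof}

In particular, the twisted endomorphisms of $(D,D^+)$, for a coideal $D\neq0$, form the finite-dimensional right coideal subalgebra
\[\St(D)=\{g\in H\mid gD\subseteq D\}.\]

\subsection{A construction}

\begin{definition}
A coideal $D$ is \emph{admissible} if there are subspaces $W_0\subseteq W_1\subseteq D^+$ with $\dim W_1/W_0=4$, such that every $g\in\St(D)$ with $gW_0\subseteq W_1$ is a scalar.
\end{definition}

\begin{lemma}\label{lemma:Admissible}
Let $D$ be a nonzero coideal and $A=\St(D)$. Then $D$ is admissible in each of the following cases:
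\begin{enumerate}
\item $A=k$ and $\dim D\geq5$;
\item $D$ contains a free $A$-module of rank $2$ and $\dim D\geq10$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first case is clear. In the second, some nonzero scalar combination $x$ of the two free generators lies in $D^+$, and $Ax\cong A$ lies in $D^+$ as well. Since $\dim A\leq\frac12\dim D$, we have $\dim D^+-\dim A\geq4$. Take $W_0=kx$, and choose $W_1$ with $W_1\cap Ax=kx$.
\end{proof}

\begin{definition}
A reduced pair $Z=(E,C)$ with $C\neq E$ is a \emph{$d$-separator} if:
\begin{enumerate}
\item[(Z1)] $h(Z,N)=0$ for every reduced $N$ with $|N|<d^2$;
\item[(Z2)] every subcomodule of $\End(E)$ whose elements preserve $C$ and act as scalars on $E/C$ lies in $k\cdot\id$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{proposition:Construction}
If $H$ has an admissible coideal of dimension $d$ and a $d$-separator, then it has a rigid pair of width at least $4$.
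\end{proposition}

\begin{proof}
Let $D,W_0,W_1$ and $Z=(E,C)$ be as above, and put $A=\St(D)$ and $T=E/C$. The sum $Z^{\oplus4}$ is again a $d$-separator: in (Z2), the off-diagonal blocks have images spanning a subcomodule of $C$, and so they vanish. We may thus assume that $\dim T\geq4$.

Inside $E\ot D$, consider
\[U_-=C\ot D^++E\ot W_0,\qquad U_+=C\ot D^++E\ot W_1.\]
Then $U_+/U_-=T\ot(W_1/W_0)$. Choose $q_1,\dots,q_4\in W_1$ giving a basis of $W_1/W_0$, and a generating pair $a,b\in\End(T)$. Define $U_-\subseteq U_0\subseteq U_1\subseteq U_+$ by
\[U_0/U_-=\{x\ot q_1+ax\ot q_2+bx\ot q_3\mid x\in T\},\qquad U_1=U_0+E\ot q_4.\]
We claim that $\FF=\HH((E\ot D,U_0),(E\ot D,U_1))$ consists of scalars. We view $\FF$ as a subcomodule of $\End(E\ot D)=E\ot\End(D)\ot E^*$.

First, $\FF$ maps $C\ot D^+$ into $E\ot D^+$. Let $\mathfrak p\subseteq\End(D)$ be the space of maps preserving $D^+$, so that $\core\mathfrak p=A$. We have $\FF\subseteq E\ot P$, where $P\subseteq\Hom(E,\End D)$ consists of the maps sending $C$ into $\mathfrak p$. The pair $N=(\End(D)/A,\mathfrak p/A)$ is reduced and $|N|<d^2$. By (Z1), we find $\core P=A\ot E^*$. Hence, $\FF\subseteq E\ot A\ot E^*$ by \eqref{eq:Core}.

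Next, write $f\in\FF$ as $\sum_jf_j\ot g_j$ with $f_j\in\End(E)$ and $g_j\in A$. Let $x\in E$, and let $\theta$ be a functional on $E$ vanishing on $C$. As $f(x\ot W_0)\subseteq U_+$, the element $\sum_j\theta(f_jx)g_j$ maps $W_0$ into $W_1$, and so it is a scalar. The image of $\FF$ in $E\ot(A/k)\ot E^*$ therefore lies in $C\ot(A/k)\ot E^*$. Since $\core C=0$, it vanishes by \eqref{eq:Core}. Hence, $\FF\subseteq\End(E)\ot1$.

Finally, let $f\ot1\in\FF$. For $c\in C$, we have $f(c)\ot q_1\in U_1$. So the class of $f(c)$ in $T$ is killed by $a$ and $b$, and is therefore zero. Thus, $f$ preserves $C$. The induced operator on $T$ commutes with $a$ and $b$, so it is a scalar. The claim now follows from (Z2), and the width of the pair is $\dim T$.
\end{proof}

\subsection{Finite-dimensional Hopf algebras}
Let $\dim H=n<\infty$ with $n\geq2$. Let $\lambda\colon H\to k$ be a nonzero colinear functional, that is, an integral. The form $(x,y)\mapsto\lambda(xy)$ is nondegenerate, and $E=\ker\lambda$ is a coideal.

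\begin{lemma}\label{lemma:Hyperplane}
We have $\St(E)=k$, and $(E,E^+)$ is a $d$-separator whenever $d^2<n$.
\end{lemma}

\begin{proof}
If $gE\subseteq E$, then $\lambda(g\,\cdot\,)$ is a multiple of $\lambda$, so $g$ is a scalar. This also gives (Z2).

For (Z1), let $N$ be reduced with $|N|<n-1$, and view $\Xi=\HH((E,E^+),N)$ inside $T'\ot H$ as in lemma \ref{lemma:Multipliers}. For $\xi\in\Xi$, we have $\dim\xi E<\dim E$, so the right annihilator of $\xi$ is a nonzero right ideal. It is not contained in $E$, by nondegeneracy. Hence, $\xi H=\xi E\subseteq V_N$. Now $\Xi H\subseteq V_N$ is a right Hopf module of dimension less than $n$, so it is zero.
\end{proof}

\begin{proposition}\label{proposition:Finite}
If $k$ is algebraically closed and $290\leq n<\infty$, then $H$ has a rigid pair of width at least $4$.
\end{proposition}

\begin{proof}
By proposition \ref{proposition:Construction} and lemma \ref{lemma:Hyperplane}, it suffices to find an admissible coideal $D$ with $(\dim D)^2<n$. By theorem \ref{theorem:Skryabin}, every coideal $D\neq0$ is free over $\St(D)$. By lemma \ref{lemma:Admissible}, it is thus admissible if $\dim D\geq10$ and $\dim\St(D)\neq\dim D$. Let $R$ be the largest coideal whose composition factors all have dimension at most $4$.

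Assume first that $\dim R\geq14$. A composition series of $R$ starting with $k\cdot1$ has consecutive terms $D_1\subset D_2$ with $10\leq\dim D_1\leq13$ and $\dim D_2\leq17$. Note that $17^2<n$. As $1\in D_i$, we have $\St(D_i)\subseteq D_i$. If equality held for both $i$, then $D_2$ would be free over $D_1$, which the dimensions forbid. So $D_1$ or $D_2$ is admissible.

Assume now that $\dim R\leq13$. As $R\neq H$, there are simple comodules of dimension at least $5$, and they embed in $H$. Let $L$ be a simple coideal whose dimension $\ell\geq5$ is minimal. Since $k$ is algebraically closed, the coefficients of $L$ span a space of dimension $\ell^2$ not containing $1$, so that $\ell^2<n$.

Suppose $\ell\geq14$. If $\dim\St(L)=\ell$, then all composition factors of $\St(L)\supseteq k\cdot1$ have dimension less than $\ell$, and hence at most $4$. This gives $\St(L)\subseteq R$, a contradiction. So $L$ is admissible.

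Suppose $\ell\leq13$, and put $D=k\cdot1\oplus L$. The coideal $\St(D)$ is either $k$ or $D$. In the first case, $D$ is admissible. In the second case, $D$ is a subalgebra, and $LD=D$ by theorem \ref{theorem:Skryabin}. Then $gL\subseteq L$ implies $gD\subseteq D$, so $\St(L)$ is $k$ or $D$. As $L$ is free over $\St(L)$, we find $\St(L)=k$. So $L$ is admissible.
\end{proof}

\subsection{Infinite-dimensional Hopf algebras}
Theorem \ref{theorem:Skryabin} fails for some infinite-dimensional $H$ (see \cite[\S6]{Sk}). The following lemma replaces it.

\begin{lemma}\label{lemma:Faithful}
\begin{enumerate}
\item If $K\neq0$ is a finite-dimensional subcoalgebra, then $\St(K)$ is a Hopf subalgebra.
\item Let $0\neq K\subsetneq K'$ be coideals, and let $A$ be a finite-dimensional Hopf subalgebra with $AK\subseteq K$. If $g\in A$ satisfies $gK'\subseteq K$, then $g=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
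For $g\in\St(K)$ and $x\in K$, we have $g_{(1)}\ot g_{(2)}x=\Delta(gx_{(2)})(S^{-1}(x_{(1)})\ot1)\in H\ot K$. So $\St(K)$ is also a left coideal. It is thus a finite-dimensional subbialgebra, and hence a Hopf subalgebra.

The elements $g$ in (2) form a left ideal $I$ of $A$, which is a coideal by lemma \ref{lemma:Multipliers}. If $I\neq0$, choose $g\in I$ with $\varepsilon(g)=1$. Then $1=S^{-1}(g_{(2)})g_{(1)}\in I$, contradicting $K\neq K'$.
\end{proof}

\begin{lemma}\label{lemma:Separator}
An infinite-dimensional $H$ has a $d$-separator for every $d$.
\end{lemma}

\begin{proof}
Choose finite-dimensional subcoalgebras $1\in K\subsetneq K'$ with $\dim K>d^4$. Let $T$ be the vector space underlying $K'$, and let $Z$ be the reduced pair defined by
\[E=K'\ot K+\Delta(K')\subseteq T\ot H.\]

For (Z1), let $N$ be reduced with $h(Z,N)\neq0$. Evaluating the multipliers at a suitable element of $T$ gives a nonzero subcomodule $\Xi\subseteq T'\ot H$ with $\Xi K\subseteq V_N$. In particular, $\Xi\subseteq V_N$. The coideal $\{x\in K\mid\Xi x=0\}$ lies in $\ker\varepsilon$, because $(1\ot\varepsilon)\Xi\neq0$, and so it is zero. Hence, $\dim K\leq|N|\dim\Xi\leq|N|^2$, and $|N|>d^2$.

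By lemma \ref{lemma:Multipliers}, each element of a subcomodule as in (Z2) is a multiplier of the form $1\ot g$. For $0\neq y\in K'^+$ and $x\in K$, write $y\ot gx=z+\Delta(x')$ with $z\in K'\ot K$. Applying $\varepsilon\ot1$ gives $x'\in K$, whence $gx\in K$. So $g\in\St(K)$.

For $x\in K'$, write $x_{(1)}\ot gx_{(2)}=z+\Delta(x')$ in the same way. Applying $\varepsilon\ot1$ gives $gx-x'\in K$. Hence,
\[x_{(1)}\ot gx_{(2)}-g_{(1)}x_{(1)}\ot g_{(2)}x_{(2)}\in H\ot K\qquad(x\in K').\]
We apply this to $x_{(2)}$ in place of $x$, and multiply the first factor on the right by $S^{-1}(x_{(1)})$. We obtain $(1\ot g-\Delta(g))(1\ot x)\in H\ot K$ for all $x\in K'$. Lemma \ref{lemma:Faithful}, with $A=\St(K)$, yields $\Delta(g)=1\ot g$. So $g$ is a scalar.
\end{proof}

\begin{proposition}\label{proposition:Infinite}
Let $H$ be infinite-dimensional, over any field. If its finite-dimensional Hopf subalgebras have bounded dimension, then $H$ has a rigid pair of width at least $4$.
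\end{proposition}

\begin{proof}
Let $A$ be a finite-dimensional Hopf subalgebra of largest dimension. If $K\neq0$ is a finite-dimensional subcoalgebra, then so is $AK$, and $\St(AK)=A$ by lemma \ref{lemma:Faithful}(1) and maximality. Choose a chain $0\neq D_0\subsetneq\dots\subsetneq D_m$ of $A$-stable finite-dimensional subcoalgebras.

By lemma \ref{lemma:Faithful}(2), each $D_{i+1}/D_i$ is a faithful $A$-module. As $A$ is self-injective, each of these quotients has every indecomposable projective as a summand, and these summands split off from $D_m$. For large $m$, the coideal $D_m$ therefore satisfies lemma \ref{lemma:Admissible}(2). We conclude by lemma \ref{lemma:Separator} and proposition \ref{proposition:Construction}.
\end{proof}

\subsection{Proof of the main theorem}\label{subsection:Proof}

\begin{proof}[Proof of theorem \ref{theorem:Halves}(2)]
A rigid pair for a Hopf subalgebra is a rigid pair for $H$. A rigid pair with $r$ subspaces gives one with $r+1$ subspaces, by adding the zero subspace. By proposition \ref{proposition:Infinite}, we may therefore assume in the first two cases that $H$ is finite-dimensional.

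The first case is then proposition \ref{proposition:Finite}. In the second case, let $E=\ker\lambda$. By lemma \ref{lemma:Hyperplane}, $(E;E^+,0)\subseteq(E;E^+,E)$ is a rigid pair of width $\dim H-1\geq4$.

In the third case, let $E=k[z]/(z^4)$ with the trivial coaction. On $E\oplus E$, take as the first four subspaces $E\oplus0$, $0\oplus E$, the diagonal, and the graph of multiplication by $z$. The linear maps preserving these are the multiplications by elements of $E$. As fifth subspace, take $k\oplus0$ for $M^0$ and $k\oplus E$ for $M^1$. This is a rigid pair of width $4$.
\end{proof}

\begin{proof}[Proof of theorem \ref{theorem:Main}]
A semilinear isomorphism $H\to H'$ transports gliders and their tensor products, and so induces a based isomorphism. The converse is theorem \ref{theorem:Halves}.
\end{proof}

\section{Some examples and counterexamples}\label{section:Examples}

The first two examples concern the shape of theorem \ref{theorem:Main}; the third compares it with the ordinary Green ring.

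\begin{example}
The complex Taft algebras of dimension $m^2$, for the various primitive $m$-th roots of unity, are pairwise non-isomorphic. They are conjugate under automorphisms of $\mathbb{C}$, so their based rings $R_r$ coincide for all $r$. Hence, the isomorphism in theorem \ref{theorem:Main} cannot be taken to be linear.
\end{example}

\begin{example}
For $H=k$, the ring $R_1(H)$ has basis $\{1,\bt\}$ with $\bt^2=\bt$, whatever the field. So theorem \ref{theorem:Main}(1) needs a lower bound on the dimension. In contrast, the based ring $R_5(k)$ of five-subspace systems determines $k$.
\end{example}

\begin{example}
Deforming the multiplication of $H$ by a Hopf $2$-cocycle does not change its tensor category of comodules, nor, a fortiori, its ordinary Green ring. Under the hypotheses of theorem \ref{theorem:Main}, the based ring $R_r(H)$ separates $H$ from every such deformation that is not semilinearly isomorphic to $H$.
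\end{example}

\appendix
\section{Comparison to earlier works}

\subsubsection*{Reconstruction from gliders}
The category and the idea that it remembers the fiber functor are due to Henrard and van Roosmalen \cite{HvR}. Their theorem covers finite-dimensional bialgebras of any dimension, and its proof uses morphisms to single out the module category and its forgetful functor. Theorem \ref{theorem:Main} needs an antipode, but uses only isomorphism classes and allows infinite dimension. The split Grothendieck ring of gliders was introduced for finite groups in \cite{CJ}. The main results there concern the smaller ring generated by the irreducible gliders, modulo its radical.

\subsubsection*{Reconstruction from representation rings}
The theorems of McMullen \cite{Mc}, Handelman \cite{Ha}, and Kazhdan, Larsen and Varshavsky \cite{KLV} use the ordinary Grothendieck semiring, and are specific to connected compact or reductive groups. Hopf algebras with inequivalent tensor categories can have isomorphic Green rings \cite{WLZ}. For tensor categories of finite rank, Chen and Zhang \cite{CZ} recover the category after adding the Auslander algebra and associativity data. We keep the type of invariant, a based ring, and enlarge the category instead.

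\subsubsection*{Methods}
Reading dimensions of Hom-spaces off a Green ring goes back to Benson and Parker \cite{BP}. The comodule $\HH(X,Y)$ is an internal Hom for the action of comodules on systems, in the sense of Ostrik \cite{Os}. The relation $Z\lhd Y$ is modelled on membership in the torsion-free class generated by $Y$. Rigidifying a vector space by a few subspaces, as with our markers and the five-subspace pair, is a classical device from the study of wild problems (see Brenner \cite{Br}).

\end{document}
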